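\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist{noitemsep,topsep=4pt}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}

\let\epsilon\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\YY}{\mathbb Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\FC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
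\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Rough homogenisation in a fractional noise field:\\ all Hermite ranks and optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a homogenisation theorem for random ODEs driven by functions of a fast fractional Ornstein-Uhlenbeck process, for all Hermite ranks and with no regularity assumption on these functions. Square integrability is always enough, and we find the exact Lebesgue exponent needed for convergence in each H\"older space, endpoint included. This closes the gap in the ranks left open by Gehringer and Li. The same argument gives the Breuer-Major theorem in the rough path topology under the hypotheses of the classical theorem.
\end{abstract}

{\scriptsize {\it keywords:} fractional noise, multi-scale, Hermite rank, Breuer-Major theorem, rough differential equations}

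\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A particle carried by a rapidly fluctuating velocity field often obeys a closed stochastic equation on large scales. When the correlations of the field decay like a power, the noise in that equation need not be white, or even Gaussian. Gehringer and Li \cite{GL20} studied this for the slow/fast system
\begin{equation}\label{ode}
\dot x^\epsilon_t=\sum_{k=1}^N\alpha_k(\epsilon)\,f_k(x^\epsilon_t)\,G_k(y^\epsilon_t),\qquad x_0^\epsilon=x_0\in\R^d .
\end{equation}
Here $y^\epsilon_t=y_{t/\epsilon}$, and $y$ is the stationary fractional Ornstein-Uhlenbeck process (fOU) with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$ and marginal law $\mu=N(0,1)$. The scale depends on the Hermite rank $m_k\ge1$ of $G_k$ through $H^*(m)=m(H-1)+1$:
\begin{equation}\label{alpha}
\alpha_k(\epsilon)=
\begin{cases}
\epsilon^{-1/2},& H^*(m_k)<\frac12,\\
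(\epsilon|\ln\epsilon|)^{-1/2},& H^*(m_k)=\frac12,\\
\epsilon^{H^*(m_k)-1},& H^*(m_k)>\frac12.
\end{cases}
\end{equation}
Order the indices so that $H^*(m_k)\le\frac12$ exactly when $k\le n$. The expected limit is
\begin{equation}\label{limit-eq}
dx_t=\sum_{k=1}^nf_k(x_t)\circ dX^k_t+\sum_{k=n+1}^Nf_k(x_t)\,dX^k_t,
\end{equation}
started at $x_0$. The first sum consists of Stratonovich integrals against Wiener processes, and the second of Young integrals against Hermite processes.

Theorem A of \cite{GL20} establishes this limit under three restrictions. First, the ranks with $0\le H^*(m_k)\le\frac12$ are excluded, and are left there as an open problem. Second, the Hermite coefficients of each $G_k$ must satisfy the fast chaos decay condition $\sum_q|c_{k,q}|\sqrt{q!}\,7^{q/2}<\infty$, which rules out functions with jumps. Third, there are moment conditions, among them $G_k\in L^{p_k}(\mu)$ with $p_k>6$ for $k\le n$. The convergence is in $\CC^\gamma$ for $\gamma<\frac12-1/\min_{k\le n}p_k$.

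We remove the first two restrictions and replace the third by the optimal one. Put
\begin{equation}\label{gamma}
\beta_k=H^*(m_k)\vee\tfrac12,\qquad \gamma_*=\min_{k\le N}\Big(\beta_k-\frac1{p_k}\Big),
\end{equation}
and let $\CC^0$ denote the continuous paths with the uniform norm.

\begin{maintheorem}\label{thmA}
Let $H\in(0,1)\setminus\{\frac12\}$ and $T>0$.
\begin{enumerate}
\item Let $f_k\in\CC_b^{2+\eta}(\R^d;\R^d)$ for some $\eta>0$. Let $G_k\in L^{p_k}(\mu)$ have any Hermite rank $m_k\ge1$, where $1/\beta_k\le p_k<\infty$. Then the solutions of \eqref{ode} converge weakly in $\CC^{\gamma_*}([0,T];\R^d)$ to the solution of \eqref{limit-eq}. In particular, convergence in $\CC^0$ holds for all centred $G_k\in L^2(\mu)$.
\item These exponents are optimal. Let $d=N=1$, $f_1=1$, $m_1\ge1$ and $p_1\in(1,\infty)$. There is a smooth $G_1\in L^{p_1}(\mu)$ of rank $m_1$ such that $|x^\epsilon|_\gamma\to\infty$ in probability for every $\gamma\in[0,1)$ with $\gamma>\beta_1-1/p_1$.
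\end{enumerate}
\end{maintheorem}

For $k>n$ we have $1/\beta_k<2$, so functions of infinite variance are allowed. The case $\gamma=0$ of part 2 shows that the condition $p_k\ge1/\beta_k$ cannot be weakened.

As in \cite{KM17,GL20}, we deduce the convergence of the solutions from that of the drivers $\X^\epsilon=(X^\epsilon,\XX^\epsilon)$, where
\begin{equation}\label{drivers}
X^{k,\epsilon}_t=\alpha_k(\epsilon)\int_0^tG_k(y^\epsilon_s)\,ds,\qquad
\XX^{i,j,\epsilon}_{s,t}=\int_s^t\big(X^{i,\epsilon}_u-X^{i,\epsilon}_s\big)\,dX^{j,\epsilon}_u .
\end{equation}
We use the space $\FC^{r,\gamma}$ of rough paths whose $r$-variation on $[s,t]$ is controlled by $(t-s)^\gamma$, defined in \S\ref{sec:rough}. For $\gamma=0$ its topology is the $r$-variation topology. For $\gamma>0$ it also dominates the $\gamma$-H\"older rough path topology. The Hermite processes $Z^m$ and the constant $\kappa_H$ below are defined in \S\ref{sec:prelim}, and $c_k$ is the coefficient of the Hermite polynomial $H_{m_k}$ in $G_k$.

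\begin{maintheorem}[Lifted joint functional limit theorem]\label{thmB}
Let $H$ and the $G_k$ be as in part 1 of Theorem \ref{thmA}. For every $r>2$,
\[
\X^\epsilon\longrightarrow\X=\big(X_t,\ \XX_{s,t}+(t-s)A\big)\qquad\text{weakly in }\FC^{r,\gamma_*}.
\]
The limit is as follows.
\begin{enumerate}
\item $X^W=(X^1,\dots,X^n)$ is a Wiener process with $\E X^i_tX^j_t=t(A^{i,j}+A^{j,i})$. It is independent of $X^Z=(X^{n+1},\dots,X^N)$, where $X^k=c_kZ^{m_k}$.
\item $\XX^{i,j}_{s,t}=\int_s^t(X^i_u-X^i_s)\,dX^j_u$, in the It\^o sense if $i,j\le n$ and in the Young sense otherwise. The matrix $A$ is symmetric, with entries
\[
A^{i,j}=\begin{cases}
\int_0^\infty\E\big(G_i(y_0)G_j(y_s)\big)\,ds,&\text{if }H^*(m_i),H^*(m_j)<\frac12,\\[2pt]
m!\,c_ic_j\,\kappa_H^m,&\text{if }m_i=m_j=m\text{ and }H^*(m)=\frac12,\\[2pt]
0,&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{maintheorem}

Our estimates use only an upper bound on the correlations. They therefore apply to general Gaussian noise, in continuous or discrete time.

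\begin{maintheorem}[Rough Breuer-Major theorem]\label{thmC}
Let $y$ be a centred stationary Gaussian process in $\R^{d_0}$ with marginal law $\mu=N(0,\mathrm{id})$. Let $\rho(t)=\E(y_0\otimes y_t)$ and $m\ge1$. Assume one of the following.
\begin{enumerate}
\item[(a)] Time is continuous, $y$ is measurable, $\rho$ is continuous and $\int_\R|\rho(t)|^m\,dt<\infty$.
\item[(b)] Time is discrete and $\sum_l|\rho(l)|^m<\infty$. In this case set $y_t=y_{\lfloor t\rfloor}$.
\end{enumerate}
Let $2\le p<\infty$, let $G_1,\dots,G_N\in L^p(\mu)$ have rank at least $m$, and take $\alpha_k(\epsilon)=\epsilon^{-1/2}$. Then for every $r>2$, $\X^\epsilon$ converges weakly in $\FC^{r,\frac12-\frac1p}$ to $(X_t,\XX_{s,t}+(t-s)A)$. Here $X$ is a Wiener process with covariance $A+A^\top$ and $\XX$ is its It\^o lift. With $C^{i,j}(t)=\E(G_i(y_0)G_j(y_t))$,
\[
A=\int_0^\infty C(t)\,dt\quad\text{in case (a)},\qquad A=\tfrac12C(0)+\sum_{l\ge1}C(l)\quad\text{in case (b)}.
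\]
\end{maintheorem}

For $p=2$ these are the hypotheses of the central limit theorem of Breuer and Major \cite{BM83}. An application to vector fields which are not finite sums of products is given in Corollary \ref{nonproduct}.

The first order process has a long history. The non-central limit theorems are due to Dobrushin and Major \cite{DM79} and Taqqu \cite{Taq79}. Joint limits appear in \cite{BT13,GL22}. Sly and Heyde \cite{SH08} found the transition from Hermite to stable limits for functions of infinite variance. Tightness in the Breuer-Major theorem was proved under chaos decay in \cite{BH02}, and for $G\in L^p$, $p>2$, in \cite{NN20,CNN20}. After partial results in \cite{MPZ26}, the case $p=2$ was settled recently by Milesis and Zheng \cite{MZ26}; see also Ben Hariz \cite{BH26}. These results are in the uniform or Skorokhod topology, which does not control \eqref{ode}. For independent summands, the H\"older endpoint is treated in \cite{RS04}.

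Less is known at the second level. Gehringer, Li and Sieber \cite{GLS22} treat Volterra noise and non-product vector fields, again under chaos decay and a stronger rank condition than the central limit theorem needs. The closest result is that of Elad Altman, Klose and Perkowski \cite{AKP26}. They prove the discrete time theorem in $r$-variation, with step interpolation, under the summability condition in (b), for functions with $m$ derivatives in $L^4(\mu)$. A H\"older result of Benning and Nourdin for scalar Gaussian sequences and $p>6$ is reported in \cite{MZ26}. Theorem \ref{thmC} needs two moments and no derivative. Theorem \ref{thmB} covers in addition the critical rank and the mixed Wiener-Hermite limits.

The martingale approximation of \cite{GL20} breaks down in the missing range, as we show in \S\ref{sec:fail}. Our starting point is that the iterated integral, with a neighbourhood of the diagonal removed, is much more integrable than H\"older's inequality suggests. For functions in $L^p$ it has moments of every order below $p$, rather than only $p/2$, and at the correct scale (Proposition \ref{offdiag}). To prove this we write it as an average over sparse random samples of the noise. A deterministic inequality (Lemma \ref{dyadic}) then bounds the $r$-variation of both levels by these off-diagonal integrals and a square function. The resulting estimate reduces all three limit theorems to polynomials.

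Several ingredients are borrowed. The graph estimate is Ben Hariz's \cite{BH02}. Summing the diagram expansion at weakly correlated points goes back to Taqqu \cite{Taq77}; see also \cite{BS13}. The use of the smaller of two adjacent increments is classical \cite[\S10]{Bil99}. Milesis and Zheng \cite{MZ26} combine the last two devices with truncation to prove their maximal inequality. Random selectors are a standard decoupling tool.

\subsection*{Notation}
\begin{itemize}
\item Throughout, $\epsilon\in(0,\frac12]$. Constants in $\lesssim$ never depend on $\epsilon$.
\item $\|\cdot\|_p$ is the norm of $L^p(\mu)$ or of $L^p(\Omega)$, and $\mu(\phi)=\int\phi\,d\mu$.
\item $x_{s,t}=x_t-x_s$ and $|x|_\gamma=\sup_{0\le s<t\le T}|x_{s,t}|/(t-s)^\gamma$.
\item $|\cdot|$ is also the Euclidean norm of a tensor, or the cardinality of a finite set.
\item $p_*=\min_kp_k$.
\item $\CD_l(J)$ is the partition of an interval $J$ into $2^l$ intervals of equal length.
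\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermite processes}
Let $\hat W$ be a Hermitian complex Gaussian white noise on $\R$, and let $c_H=\sin(\pi H)/\pi$. If $H^*(m)>\frac12$, the kernel of the multiple Wiener-It\^o integral
\begin{equation}\label{hermite}
Z^m_t=c_H^{m/2}\int_{\R^m}\frac{e^{it(\xi_1+\dots+\xi_m)}-1}{i(\xi_1+\dots+\xi_m)}\prod_{j=1}^m|\xi_j|^{\frac12-H}\;\hat W(d\xi_1)\cdots\hat W(d\xi_m)
\end{equation}
is square integrable \cite{DM79,Taq79}. The process $Z^m$ is a multiple of the standard Hermite process of rank $m$ and self-similarity exponent $H^*(m)$. Its paths are H\"older continuous of every order below $H^*(m)$. The same $\hat W$ is used for all $m$.

\subsection{Fractional Ornstein-Uhlenbeck processes}
The fOU is the stationary solution of $dy_t=-y_t\,dt+\sigma_H\,dB^H_t$, where $B^H$ is a fractional Brownian motion and $\sigma_H$ makes $\E y_t^2=1$. By \cite{CKM03}, its correlation function satisfies
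\begin{equation}\label{fou}
\rho(t)=c_H\int_\R e^{it\xi}\frac{|\xi|^{1-2H}}{1+\xi^2}\,d\xi,\qquad \rho(t)\sim\kappa_H\,t^{2H-2}\quad(t\to\infty),
\end{equation}
where $\kappa_H=\sigma_H^2H(2H-1)$. In particular $\E|y_t-y_s|^2\lesssim|t-s|^{2H}$.

\subsection{Hermite rank and diagrams}
Let $\mu$ be the standard Gaussian measure on $\R^{d_0}$, and let $\pi_q$ be the orthogonal projection onto the $q$-th chaos. For $d_0=1$ this chaos is spanned by the monic Hermite polynomial $H_q$. The range of $\pi_q$ is a finite dimensional space of polynomials, so $\pi_q$ is defined on every $L^p(\mu)$ with $p>1$. The Hermite rank of $G$ is the least $q$ with $\pi_qG\ne0$. Polynomials are dense in $L^p(\mu)$ for $p<\infty$, and $1-\sum_{q<m}\pi_q$ is bounded. Hence a function of rank at least $m$ is an $L^p$ limit of polynomials of rank at least $m$.

Hypercontractivity states that $\|P\|_p\le(p-1)^{q/2}\|P\|_2$ for $P$ in the $q$-th chaos and $p\ge2$. By duality,
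\begin{equation}\label{hyper}
\|\pi_q\phi\|_2\le(\sigma-1)^{-q/2}\|\phi\|_\sigma,\qquad1<\sigma\le2 .
\end{equation}

A \emph{diagram} with degrees $q_1,\dots,q_k$ is a complete pairing of legs, $q_a$ of them attached to the vertex $a$, in which no two legs of the same vertex are paired. We regard it as a multigraph. The number of such diagrams is $\E\prod_aH_{q_a}(\zeta)$ with $\zeta\sim N(0,1)$. By H\"older's inequality and hypercontractivity, for $K\ge k\vee2$ this number is at most
\begin{equation}\label{count}
\prod_{a=1}^kK^{q_a/2}\sqrt{q_a!}.
\end{equation}

Suppose that $y$ is a Gaussian process with marginals $\mu$, and that $\E(y_s\otimes y_t)$ has operator norm at most $\bar\rho(t-s)$. Let $P_a$ belong to the $q_a$-th chaos. The diagram formula writes $\E\prod_aP_a(y_{t_a})$ as a sum over diagrams $\Gamma$, and the term of $\Gamma$ is bounded in absolute value by
\begin{equation}\label{diagram}
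\bar\rho_\Gamma(t)\prod_{a=1}^k\frac{\|P_a\|_2}{\sqrt{q_a!}},\qquad\text{where }\ \bar\rho_\Gamma(t)=\prod_{\{a,b\}\in\Gamma}\bar\rho(t_a-t_b).
\end{equation}
Indeed, $P_a$ is the Wick polynomial of a symmetric tensor of norm $\|P_a\|_2/\sqrt{q_a!}$, and the term of $\Gamma$ contracts these tensors along covariance matrices. Absorb each matrix into one end of its edge, then contract the tensors one at a time using Cauchy-Schwarz.

\subsection{Assumptions and conventions}
We prove Theorems \ref{thmB} and \ref{thmC} together, in the following setting.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(1)] $y$ is a measurable centred Gaussian process with marginals $\mu$, and $\E(y_s\otimes y_t)$ has operator norm at most $\bar\rho(t-s)$. The function $\bar\rho:\R\to[0,1]$ is even, equals $1$ on $[-1,1]$, tends to $0$ at infinity, and belongs to $L^{m_0}(\R)$ for some integer $m_0\ge1$. We write
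\[
v_q(\ell)=\Big(2\ell\int_{-\ell}^\ell\bar\rho(t)^q\,dt\Big)^{1/2}.
\]
\item[(2)] There are integers $m_k\ge1$ and exponents $\beta_k\in[\frac12,1)$ such that, for every $T'\ge1$,
\begin{equation}\label{scaling}
\epsilon\,\alpha_k(\epsilon)\,v_{m_k}(h/\epsilon)\lesssim h^{\beta_k},\qquad\epsilon\le h\le T'.
\end{equation}
We have $\beta_k=\frac12$ exactly for $k\le n$. For these $k$ and all $q\ge m_k$, the function $\ell\mapsto\int_0^\ell\bar\rho^q$ is slowly varying at infinity.
\item[(3)] $G_k\in L^{p_k}(\mu)$ has rank at least $m_k$, and $1/\beta_k\le p_k<\infty$.
\end{enumerate}
\end{assumption}

As before, $\gamma_*=\min_k(\beta_k-1/p_k)\ge0$. Note that $v_q(\ell)$ decreases in $q$, and that $v_q(\ell)\ge\sqrt\ell$ for $\ell\ge1$. Taking $h=\epsilon$ in \eqref{scaling} gives the first of the following bounds. The second then follows from $1/p_k\le\beta_k$:
\begin{equation}\label{scaling2}
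\epsilon\alpha_k(\epsilon)\lesssim\epsilon^{\beta_k},\qquad
\epsilon\alpha_k(\epsilon)\Big(v_{m_k}(h/\epsilon)+(h/\epsilon)^{1/p_k}\Big)\lesssim h^{\beta_k}\quad(\epsilon\le h\le T').
\end{equation}
When $G_k$ is approximated, we keep $m_k$ and $\alpha_k$ fixed and allow $c_k=0$.

\begin{lemma}\label{mean}
Assumption \ref{ass} holds in the settings of Theorems \ref{thmB} and \ref{thmC}. In both, $A$ depends continuously on $(G_k)\in\prod_kL^{p_k}(\mu)$, and
\begin{equation}\label{meanlimit}
\lim_{\epsilon\to0}\E\,\XX^{i,j,\epsilon}_{s,t}=(t-s)A^{i,j},\qquad i,j\le n.
\end{equation}
\end{lemma}

\begin{proof}
For the fOU take $\bar\rho(t)=1\wedge c|t|^{2H-2}$ with $c$ large. For $\ell\ge1$, $v_m(\ell)^2$ is of order $\ell$, $\ell(1+\ln\ell)$ and $\ell^{2H^*(m)}$ in the three cases of \eqref{alpha}. This gives \eqref{scaling}. The integrals in (2) converge or grow logarithmically.

In Theorem \ref{thmC} take $n=N$ and $m_0=m_k=m$. For $t>1$ let $\bar\rho(t)$ be the operator norm of $\rho(t)$ in case (a), and the larger of those of $\rho(\lfloor t\rfloor)$ and $\rho(\lceil t\rceil)$ in case (b). In case (a), $\rho$ tends to $0$ because it is uniformly continuous and in $L^m$.

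Let $i,j\le n$, so that $p_i,p_j\ge2$, and put $C^{i,j}(u)=\E(G_i(y_0)G_j(y_u))$. There are $q!$ diagrams with degrees $(q,q)$, so \eqref{diagram} gives
\[
|C^{i,j}(u)|\le\bar\rho(u)^{m_i\vee m_j}\|G_i\|_2\|G_j\|_2 .
\]
This and the continuity of $c_k$ show that $A$ is continuous. In continuous time,
\[
\E\,\XX^{i,j,\epsilon}_{s,t}=\int_0^{t-s}\Big(\epsilon\alpha_i(\epsilon)\alpha_j(\epsilon)\int_0^{w/\epsilon}C^{i,j}(u)\,du\Big)dw .
\]
The factor $\epsilon\alpha_i\alpha_j$ is $1$, $|\ln\epsilon|^{-1/2}$ or $|\ln\epsilon|^{-1}$ when none, one or both of the ranks are critical. In the first two cases $C^{i,j}$ is integrable. In the third, $C^{i,j}=m!\,c_ic_j\rho^m+O(\bar\rho^{m+1})$ and $\rho(u)^m\sim\kappa_H^m/u$. Dominated convergence gives \eqref{meanlimit}. In discrete time, each unit interval contributes $\frac\epsilon2C(0)$ and each pair of unit intervals at lag $l$ contributes $\epsilon C(l)$. Since $C$ is summable, \eqref{meanlimit} follows again.
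\end{proof}

\section{Lifted joint functional limit theorem}

Assumption \ref{ass} is in force in this section. In \S\ref{sec:tight} we bound $\X^\epsilon$ in terms of the Lebesgue norms of the $G_k$ alone. In \S\ref{sec:first} and \S\ref{sec:second} we identify the limit for polynomials. The general case follows in \S\ref{sec:proofB}.

\subsection{Relative compactness of iterated integrals}\label{sec:tight}

The first lemma is the estimate of \cite{BH02}, also used in \cite{GL20}, with a separate kernel on each edge.

\begin{lemma}\label{graph}
Let $\Gamma$ be a diagram with degrees $q_1,\dots,q_k$, and let $I$ be an interval of length $\ell$. Attach to each edge $e$ a bounded even function $g_e\ge0$, and write $[g]_q=(\frac1{2\ell}\int_{-\ell}^\ell g^q)^{1/q}$. Then
\[
\int_{I^k}\prod_{e=\{a,b\}\in\Gamma}g_e(t_a-t_b)\,dt\le(2\ell)^k\prod_{e=\{a,b\}\in\Gamma}\big([g_e]_{q_a}[g_e]_{q_b}\big)^{1/2}.
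\]
If every $g_e$ equals $g$, the right hand side is $\prod_a(2\ell\int_{-\ell}^\ell g^{q_a})^{1/2}$, with the convention $g^0=1$.
\end{lemma}

\begin{proof}
Integrate out $t_1,\dots,t_k$ in this order. When we reach $t_a$, the remaining factors containing it belong to the $\tau\le q_a$ edges from $a$ to larger vertices. By H\"older's inequality their integral is at most $2\ell\prod_e[g_e]_\tau\le2\ell\prod_e[g_e]_{q_a}$, uniformly in the other variables. The whole integral is therefore at most $(2\ell)^k\prod_e[g_e]_{q_{\min e}}$. The reverse order gives the same bound with $\max e$. Take the geometric mean.
\end{proof}

At well separated times the diagram expansion converges without any chaos decay.

\begin{lemma}\label{separated}
Fix an integer $K\ge2$ and $1<\sigma\le2m_0/(2m_0-1)$. Put $\delta=(\sigma-1)/(4K)$, and let $L\ge1$ be such that $\bar\rho\le\delta$ on $[L,\infty)$. For an interval $I$ of length $\ell\ge1$ define
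\begin{gather*}
\CN(\phi)=\sum_{q\ge0}K^{q/2}\|\pi_q\phi\|_2\Big(2\ell\int_{-\ell}^\ell(\bar\rho\wedge\delta)^q\Big)^{1/2},\\
\Delta_k=\{t\in I^k:\ |t_a-t_b|\ge L\text{ for all }a\ne b\}.
\end{gather*}
With constants independent of $\ell$ and $\phi$, the seminorm $\CN$ satisfies
\begin{align}
\CN(\phi)&\lesssim v_m(\ell)\|\phi\|_\sigma\quad\text{if $\phi$ has rank at least $m\ge1$},\label{N1}\\
\CN(\phi)&\lesssim\ell\mu(|\phi|)+\big(\ell\mu(|\phi|^\sigma)\big)^{1/\sigma}\quad\text{for all }\phi\in L^\sigma(\mu).\label{N2}
\end{align}
Moreover, for $k\le K$ and bounded $\phi_1,\dots,\phi_k$,
\begin{equation}\label{N3}
\int_{\Delta_k}\Big|\E\prod_{a=1}^k\phi_a(y_{t_a})\Big|\,dt\le\prod_{a=1}^k\CN(\phi_a).
\end{equation}
\end{lemma}

\begin{proof}
For $q\ge m$ we have $(\bar\rho\wedge\delta)^q\le\delta^{q-m}\bar\rho^m$. By \eqref{hyper} and the choice of $\delta$, the $q$-th term of $\CN(\phi)$ is then at most $2^{-q}\delta^{-m/2}v_m(\ell)\|\phi\|_\sigma$. This proves \eqref{N1}.

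For general $\phi$, the term $q=0$ is $2\ell|\mu(\phi)|$, and the others sum to $O(v_1(\ell)\|\phi\|_\sigma)$. H\"older's inequality gives $v_1(\ell)\lesssim\ell^{1-1/(2m_0)}\le\ell^{1/\sigma}$, and \eqref{N2} follows.

On $\Delta_k$ we may replace $\bar\rho$ by $\bar\rho\wedge\delta$ in \eqref{diagram}. For polynomials, \eqref{N3} thus follows from \eqref{count}, \eqref{diagram} and Lemma \ref{graph}. Both sides of \eqref{N3} are continuous on $L^K(\mu)^k$, by H\"older's inequality and \eqref{N2}. So it extends to bounded functions.
\end{proof}

Divide time into blocks $B_i=[iL,(i+1)L)$. For a finite set $J$ of consecutive non-negative integers, define the off-diagonal iterated integral
\[
Q_J(F,G)=\sum_{\substack{i,j\in J\\ j\ge i+2}}\int_{B_i}F(y_s)\,ds\int_{B_j}G(y_t)\,dt .
\]
The next proposition is our main estimate. It uses only part (1) of Assumption \ref{ass}.

\begin{proposition}\label{offdiag}
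Let $p_1,p_2\in(1,\infty)$, $1\le\theta<p_1\wedge p_2$ and $m_1,m_2\ge1$. For every sufficiently large $L$ the following holds. If $F$ and $G$ have ranks at least $m_1$ and $m_2$, and $\ell=L|J|$, then
\[
\|Q_J(F,G)\|_\theta\lesssim\big(v_{m_1}(\ell)+\ell^{1/p_1}\big)\big(v_{m_2}(\ell)+\ell^{1/p_2}\big)\|F\|_{p_1}\|G\|_{p_2},
\]
with a constant independent of $J$, $F$ and $G$.
\end{proposition}

\begin{proof}
Put $p=p_1\wedge p_2$. Choose a large even integer $\nu$, and $\sigma\in(1,p]$ admissible in Lemma \ref{separated} and close to $1$, such that
\[
\omega:=\frac p\sigma\Big(\frac1\theta-\frac1\nu\Big)>1 .
\]
We use Lemma \ref{separated} with $K=2\nu$, any $L$ allowed there, and $I=\bigcup_{i\in J}B_i$. Normalise $F$ so that $\|F\|_{p_1}=(v_{m_1}(\ell)+\ell^{1/p_1})^{-1}$, and $G$ likewise. We must show that $\|Q_J(F,G)\|_\theta\lesssim1$. By $v_{m_1}(\ell)\ge\sqrt\ell$ and \eqref{N1},
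\begin{equation}\label{normalised}
\ell\mu(|F|^{p_1})\le1,\qquad\ell\mu(|F|^{p_1\wedge2})\le1,\qquad\CN(F)\lesssim1 .
\end{equation}

{\bf A. Sampling.} Let $\tau_i$ be uniform on $B_i$ and $\zeta_i$ uniform on $\{0,1\}$, all independent of each other and of $y$. Put $\chi_i=\zeta_i(1-\zeta_{i+1})$ and
\[
S(F,G)=\sum_{i,j\in J,\ i<j}\chi_i\chi_j\,F(y_{\tau_i})\,G(y_{\tau_j}).
\]
We have $\chi_i\chi_{i+1}=0$, while $\E\chi_i\chi_j=\frac1{16}$ for $j\ge i+2$. Hence $Q_J(F,G)=16L^2\,\E(S(F,G)\,|\,y)$. By Jensen's inequality it suffices to bound $\|S(F,G)\|_\theta$.

{\bf B. Layers.} Let $F_0=F\one_{\{|F|\le1\}}$. For $a\ge1$ let $E_a=\{2^{a-1}<|F|\le2^a\}$ and $F_a=2^{-a}F\one_{E_a}$. Within this proof, $G_b$ and $E'_b$ denote the corresponding layers and sets for $G$. Then
\begin{equation}\label{layers}
S(F,G)=\sum_{a,b\ge0}2^{a+b}S(F_a,G_b).
\end{equation}
By \eqref{normalised}, $\ell\mu(E_a)\le2^{-(a-1)p}$ for $a\ge1$. So \eqref{N2} gives
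\begin{equation}\label{Nlayer}
\CN(F_a)+\CN(\one_{E_a})\lesssim2^{-ap/\sigma},\qquad a\ge1 .
\end{equation}
The function $\phi=F-F_0$ satisfies $|\phi|\le|\phi|^\sigma\le|F|^{p_1}$. Thus $\CN(\phi)\lesssim1$ by \eqref{N2}, and hence $\CN(F_0)\lesssim1$. For all $a\ge0$ we also have $|F_a|\le1$ and $\ell\mu(F_a^2)\le1$. The same statements hold for $G_b$.

If $\phi$ is a product of two or more factors taken from $\{F_a,G_b\}$, then $|\phi|\le1$, and $\ell\mu(|\phi|)\le1$ by Cauchy-Schwarz. Using \eqref{N2} again, we conclude that, uniformly in $a$ and $b$,
\begin{equation}\label{Nproduct}
\CN(\phi)\lesssim1\quad\text{for every non-empty product $\phi$ of copies of $F_a$ and $G_b$.}
\end{equation}

{\bf C. High moments of a layer.} Expand $S(F_a,G_b)^\nu$ as a sum over $2\nu$ indices. Group the terms by the partition of $\{1,\dots,2\nu\}$ which records the coinciding indices. For a partition with $k$ classes, each term has the form
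\[
\prod_{c=1}^k\chi_{i_c}\,\phi_c(y_{\tau_{i_c}}).
\]
Here $i_1,\dots,i_k$ are distinct, and the $\phi_c$ are products as in \eqref{Nproduct}, determined by the partition. The term vanishes if two of the indices are adjacent. Otherwise the box $B_{i_1}\times\dots\times B_{i_k}$ lies in $\Delta_k$, and different terms have disjoint boxes. The total contribution of the partition to the expectation is therefore at most
\[
L^{-k}\int_{\Delta_k}\Big|\E\prod_{c=1}^k\phi_c(y_{t_c})\Big|\,dt\lesssim1,
\]
by \eqref{N3} and \eqref{Nproduct}. Thus $\|S(F_a,G_b)\|_\nu\lesssim1$, uniformly in $a$ and $b$.

{\bf D. High layers are rarely non-zero.} We claim that
\begin{equation}\label{support}
\PP\big(S(F_a,G_b)\ne0\big)\lesssim2^{-(a+b)p/\sigma}.
\end{equation}
If $a,b\ge1$, the event forces $y_{\tau_i}\in E_a$ and $y_{\tau_j}\in E'_b$ for some $j\ge i+2$. By a union bound and \eqref{N3}, its probability is at most $\CN(\one_{E_a})\CN(\one_{E_b'})$, and \eqref{Nlayer} applies. If $a\ge1$ and $b=0$, the probability is at most $|J|\mu(E_a)\lesssim2^{-ap}$. The case $a=0$, $b\ge1$ is symmetric, and the case $a=b=0$ is trivial.

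By H\"older's inequality, step C and \eqref{support},
\[
\|S(F_a,G_b)\|_\theta\le\|S(F_a,G_b)\|_\nu\;\PP\big(S(F_a,G_b)\ne0\big)^{\frac1\theta-\frac1\nu}\lesssim2^{-(a+b)\omega}.
\]
Since $\omega>1$, the series \eqref{layers} is bounded in $L^\theta$.
\end{proof}

We now pass to rough path norms, with the notation of \S\ref{sec:rough}.

\begin{proposition}\label{uniform}
For every $r>2$ there is a constant $c$, independent of the functions $G_k$, such that
\[
\sup_{\epsilon}\big\|\,\tn{\X^\epsilon}_{r,\gamma_*}\big\|_{p_*}\le c\,\max_k\|G_k\|_{p_k}.
\]
\end{proposition}

\begin{proof}
By homogeneity assume $\max_k\|G_k\|_{p_k}=1$. Variation norms decrease in $r$ and $p_*>1$, so we may assume $r<2p_*$. Since $\beta_i+\beta_j-2\gamma_*\ge\frac1{p_i}+\frac1{p_j}$, for each pair $(i,j)$ we can choose $\theta=\theta_{i,j}<p_i\wedge p_j$ with
\begin{equation}\label{theta}
2\theta\ge r\vee p_*,\qquad\theta\,(\beta_i+\beta_j-2\gamma_*)>1 .
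\end{equation}
Fix $L$ such that Proposition \ref{offdiag} applies to all pairs. Put $\lambda=\epsilon L$, and let $M\ge0$ be the least integer with $2^M\lambda\ge T$. All times below lie in $[0,T']$, where $T'=2T+2L$.

{\bf A. Single blocks.} If $0<t-s\le\lambda$, then $\alpha_k(\epsilon)\lesssim(t-s)^{\beta_k-1}$ by \eqref{scaling2}. H\"older's inequality gives
\begin{equation}\label{short}
\int_s^t|\dot X^{k,\epsilon}_u|\,du\lesssim(t-s)^{\beta_k-\frac1{p_k}}\Big(\int_s^t|G_k(y^\epsilon_u)|^{p_k}du\Big)^{\frac1{p_k}}.
\end{equation}
Let $b_a$ be the length of the path $X^\epsilon$ on the block $[a\lambda,(a+1)\lambda]$. For $E\subset\{0,\dots,2^M\}$, put $D(E)=(\sum_{a\in E}b_a^2)^{1/2}$, and let $\tilde E$ be the union of the corresponding blocks. The $\ell^2$ norm on $E$ is at most $|E|^{(1/2-1/p_k)_+}\le|E|^{\beta_k-1/p_k}$ times the $\ell^{p_k}$ norm. Hence
\[
D(E)\lesssim\sum_k(\lambda|E|)^{\beta_k-\frac1{p_k}}\Big(\int_{\tilde E}|G_k(y^\epsilon_u)|^{p_k}du\Big)^{\frac1{p_k}}.
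\]
Let $\Xi=\sum_k(\int_0^{T'}|G_k(y_u^\epsilon)|^{p_k}du)^{1/p_k}$, so that $\|\Xi\|_{p_*}\lesssim1$. We obtain the two bounds
\begin{equation}\label{D}
D(E)\lesssim(\lambda|E|)^{\gamma_*}\,\Xi,\qquad\|D(E)\|_{p_*}\lesssim(\lambda|E|)^{1/2}.
\end{equation}

{\bf B. A pathwise bound.} Put $Y_a=X^\epsilon_{a\lambda}$ and $\xi_a=Y_{a+1}-Y_a$. For integers $u<w$ define
\begin{align*}
Q_{u,w}&=\sum_{u\le a,\ a+2\le a'<w}\xi_a\otimes\xi_{a'},\\
\YY_{u,w}&=\sum_{u\le a<a'<w}\xi_a\otimes\xi_{a'}-\sum_{u\le a<w}\xi_a\otimes\xi_{a+1}=Q_{u,w}-\xi_{w-1}\otimes\xi_w .
\end{align*}
The first expression for $\YY$ shows that $(Y,\YY)$ satisfies Chen's relation.

Let $J=[u,w]$ be a dyadic subinterval of $[0,2^M]$ of length $2^{M_J}\ge1$, and put $h_J=\lambda2^{M_J}$. For $0\le l\le M_J$, let $E_l$ consist of the numbers $w'-1$ and $w'$, where $w'$ runs over the right endpoints of the intervals in $\CD_l(J)$. Then $|E_l|\le2^{l+1}$ and $E_{M_J}=\{u,\dots,w\}$. We claim that
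\begin{equation}\label{pathwise}
\|\X^\epsilon\|_{r,\lambda J}\lesssim U_J+\sum_{i,j}V_J^{i,j},
\end{equation}
where
\[
U_J=\sum_{l=0}^{M_J}D(E_l),\qquad V_J^{i,j}=\sum_{l=0}^{M_J}\Big(\sum_{J'\in\CD_l(J)}|Q^{i,j}_{J'}|^{r/2}\Big)^{1/r}.
\]

To see this, cut each interval of a partition of $\lambda J$ at its first and last point of $\lambda\mathbb Z$, if it has any. This produces at most three pieces, each of which has both endpoints on the grid or lies in one block. By the triangle inequality for the distance \eqref{dist}, the pieces of the second kind contribute $O((\sum_{u\le a<w}b_a^r)^{1/r})=O(D(E_{M_J}))$.

On the grid, $\XX^\epsilon$ and $\YY$ differ by an additive function whose $a$-th increment has norm at most $b_a^2+b_ab_{a+1}$. Its total variation is at most $2D(E_{M_J})^2$.

It remains to apply Lemma \ref{dyadic} to $(Y,\YY)$ on $J$. Expanding the square gives $|Y_{u,w}|^2\lesssim D(E_{M_J})^2+|Q_J|$. Replacing $\YY$ by $Q$ at level $l$ costs at most $(\sum_{w'}b_{w'-1}b_{w'})^{1/2}\le D(E_l)$. This proves \eqref{pathwise}.

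{\bf C. Moments.} A change of variables gives $Q^{i,j}_{u,w}=\epsilon^2\alpha_i\alpha_j\,Q_{\{u,\dots,w-1\}}(G_i,G_j)$. By Proposition \ref{offdiag} and \eqref{scaling2}, $\|Q^{i,j}_{J'}\|_\theta\lesssim h_{J'}^{\beta_i+\beta_j}$. Minkowski's inequality in $L^{2\theta/r}$ then yields
\[
\|V_J^{i,j}\|_{2\theta}\lesssim\sum_{l\ge0}2^{l/r}(2^{-l}h_J)^{\frac{\beta_i+\beta_j}2}\lesssim h_J^{\frac{\beta_i+\beta_j}2},
\]
because $\frac1r<\frac12\le\frac{\beta_i+\beta_j}2$. At most $T'/h$ dyadic intervals have $h_J=h$. So by \eqref{theta},
\begin{equation}\label{V}
\E\max_J\big(h_J^{-\gamma_*}V_J^{i,j}\big)^{2\theta}\lesssim\sum_{l=0}^M(\lambda2^l)^{\theta(\beta_i+\beta_j-2\gamma_*)-1}\lesssim1 .
\end{equation}

If $\gamma_*=0$, we need only $J=[0,2^M]$. The second bound in \eqref{D} gives $\|U_J\|_{p_*}\lesssim\sum_{l\le M}(\lambda2^l)^{1/2}\lesssim1$, and the result follows from \eqref{pathwise} and \eqref{V}.

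If $\gamma_*>0$, the first bound in \eqref{D} gives $U_J\lesssim h_J^{\gamma_*}\Xi$ for all $J$ at once. Thus $\max_Jh_J^{-\gamma_*}\|\X^\epsilon\|_{r,\lambda J}$ is bounded in $L^{p_*}$. An interval $[s,t]\subset[0,T]$ longer than $\lambda$ is covered by at most two adjacent intervals $\lambda J$ with $h_J<2(t-s)$. On shorter intervals, \eqref{short} gives $\|\X^\epsilon\|_{r,[s,t]}\lesssim(t-s)^{\gamma_*}\Xi$. This completes the proof.
\end{proof}

\begin{corollary}\label{tight}
Let $r>2$ and $\delta\in(0,1]$. Let $P_k$ be polynomials of rank at least $m_k$ with $\|G_k-P_k\|_{p_k}\le\delta$, and define $\X^{P,\epsilon}$ by \eqref{drivers} with $P_k$ in place of $G_k$. Then
\begin{equation}\label{approx}
\sup_\epsilon\E\,\tn{\X^\epsilon-\X^{P,\epsilon}}_{r,\gamma_*}\lesssim\sqrt\delta,
\end{equation}
with a constant independent of $\delta$ and of the $P_k$. Consequently $(\X^\epsilon)$ is tight in $\FC^{r,\gamma_*}$.
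\end{corollary}

\begin{proof}
Apply Proposition \ref{uniform} to the $2N$ functions $P_k$ and $(G_k-P_k)/\delta$. At both levels, each entry of $\X^\epsilon-\X^{P,\epsilon}$ is a sum of at most three entries of the resulting lift, with coefficients $\delta$ or $\delta^2$. This gives \eqref{approx}.

For polynomials we may also apply Proposition \ref{uniform} with $r'\in(2,r)$ and with $2p_k$ in place of $p_k$, which increases $\gamma_*$. By Lemma \ref{compact}, $(\X^{P,\epsilon})$ is tight in $\FC^{r,\gamma_*}$. In a complete separable metric space, a family which is uniformly approximated in probability by tight families is tight.
\end{proof}

\subsection{The first order process}\label{sec:first}

From here on we are in the setting of Theorem \ref{thmB} or Theorem \ref{thmC}. The next lemma treats the diffusive and the critical ranks together.

\begin{lemma}\label{long}
Let $\Gamma$ be a diagram with four vertices and degrees $q_a\ge\min_{k\le n}m_k$. Put $v_\Gamma(\ell)=\prod_av_{q_a}(\ell)$. As $\ell\to\infty$:
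\begin{enumerate}
\item for every edge $\{a,b\}$ and $\delta>0$, $\int_{[0,\ell]^4}\bar\rho_\Gamma(t)\one_{\{|t_a-t_b|\ge\delta\ell\}}\,dt=o(v_\Gamma(\ell))$;
\item if $\Gamma$ is connected, $\int_{[0,\ell]^4}\bar\rho_\Gamma(t)\,dt=o(v_\Gamma(\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, use Lemma \ref{graph} with $g=\bar\rho\,\one_{\{|\cdot|\ge\delta\ell\}}$ on the given edge and $\bar\rho$ on the others. Slow variation gives $[g]_q=o([\bar\rho]_q)$ for $q=q_a$ and $q=q_b$.

For part 2, fix $\delta\le\frac14$. By part 1 we may restrict to the region where all edges are shorter than $\delta\ell$. There the four points lie in one of $O(1/\delta)$ intervals $[j\delta\ell,(j+4)\delta\ell]$. By Lemma \ref{graph}, each interval contributes at most $v_\Gamma(4\delta\ell)\le(4\delta)^2v_\Gamma(\ell)$. The total is $O(\delta\,v_\Gamma(\ell))$, and $\delta$ is arbitrary.
\end{proof}

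The following joint limit theorem is essentially known \cite{BT13,GL22}. We include a proof to fix the constants.

\begin{lemma}\label{first}
If the $G_k$ are polynomials, then $X^\epsilon\to X$ in finite dimensional distributions.
\end{lemma}

\begin{proof}
Let $i,j\le n$ and $s\le t$. Integration by parts and Chen's relation give
\[
X^{i,\epsilon}_sX^{j,\epsilon}_t=\XX^{j,i,\epsilon}_{0,s}+\XX^{i,j,\epsilon}_{0,t}-\XX^{i,j,\epsilon}_{s,t}.
\]
So $\E X^{i,\epsilon}_sX^{j,\epsilon}_t\to s(A^{i,j}+A^{j,i})$ by Lemma \ref{mean}. In the same way, the covariances of the chaos components $\alpha_k\int_0^t\pi_qG_k(y^\epsilon_s)\,ds$, $k\le n$, converge. The fourth cumulant of such a component is a sum over connected diagrams with four vertices. It tends to zero by \eqref{diagram}, Lemma \ref{long} and \eqref{scaling}.

We now use the fourth moment theorem of Nualart, Peccati and Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP12}: a vector of multiple Wiener-It\^o integrals of fixed orders is asymptotically Gaussian if its covariance converges and the fourth cumulant of each entry tends to zero. It gives the convergence of the first $n$ coordinates to $X^W$.

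If $n<N$, then $y$ is the fOU with $H>\frac12$, and $m_k\ge2$ for $k\le n$. By \eqref{fou} we may realise $y^\epsilon$, without changing its law, as
\[
y^\epsilon_t=c_H^{1/2}\epsilon^{1-H}\int_\R e^{it\xi}\,\frac{|\xi|^{\frac12-H}}{(1+\epsilon^2\xi^2)^{1/2}}\,\hat W(d\xi).
\]
Let $k>n$. The kernel of $\alpha_k\int_0^tH_{m_k}(y^\epsilon_s)\,ds$ is that of \eqref{hermite} multiplied by $\prod_j(1+\epsilon^2\xi_j^2)^{-1/2}$, so it converges in $L^2$ by dominated convergence. The higher chaoses of $X^{k,\epsilon}_t$ have $L^2$ norm $O(\epsilon^{\beta_k}v_{m_k+1}(t/\epsilon))=o(1)$. Hence $X^{k,\epsilon}_t\to c_kZ^{m_k}_t$ in $L^2(\Omega)$.

Finally, append finitely many fixed first order integrals of $\hat W$ to the vector in the fourth moment theorem. They are orthogonal to its other entries, hence independent of them in the limit. Every $\hat W$-measurable random variable, in particular $X^Z_t$, is a limit in probability of continuous functions of finitely many such integrals. This gives the joint convergence, with $X^W$ independent of $X^Z$.
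\end{proof}

\subsection{Young and It\^o integral cases}\label{sec:second}

\begin{lemma}\label{second}
If the $G_k$ are polynomials, then $(X^\epsilon_t,\XX^\epsilon_{0,t})\to(X_t,\XX_{0,t}+tA)$ in finite dimensional distributions.
\end{lemma}

\begin{proof}
Fix $t>0$ and $M\in\N$, and put $t_l=lt/M$. By Chen's relation,
\[
\XX^\epsilon_{0,t}=\sum_{l<M}X^\epsilon_{t_l}\otimes X^\epsilon_{t_l,t_{l+1}}+R^\epsilon_M,\qquad R^\epsilon_M=\sum_{l<M}\XX^\epsilon_{t_l,t_{l+1}}.
\]
By Lemma \ref{first}, the first sum converges in law to the Riemann sum of $X$, jointly with $X^\epsilon$ and for finitely many $t$ at once. As $M\to\infty$, this Riemann sum converges in probability to $\XX_{0,t}$, in both the It\^o and the Young entries. By \cite[Theorem 3.2]{Bil99}, it suffices to show that
\begin{equation}\label{remainder}
\lim_{M\to\infty}\limsup_{\epsilon\to0}\big\|R^{i,j,\epsilon}_M-tA^{i,j}\big\|_2=0 .
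\end{equation}
Only finitely many diagrams occur for polynomials. So \eqref{diagram}, Lemma \ref{graph} and \eqref{scaling} give
\begin{equation}\label{L2}
\big\|\XX^{i,j,\epsilon}_{t_l,t_{l+1}}\big\|_2\lesssim M^{-\beta_i-\beta_j},\qquad\epsilon\le t/M .
\end{equation}

\emph{Young case, $i\vee j>n$.} Here $A^{i,j}=0$ and $\beta_i+\beta_j>1$. Summing \eqref{L2} gives \eqref{remainder}.

\emph{It\^o case, $i,j\le n$.} By Lemma \ref{mean}, $\E R^{i,j,\epsilon}_M\to tA^{i,j}$. The covariance of the $l$-th and $l'$-th summands involves only diagrams with an edge joining the two time intervals. If $|l-l'|\ge2$, this edge has length at least $\ell/M$ in the fast time scale, where $\ell=t/\epsilon$. The covariance then tends to zero by Lemma \ref{long} and \eqref{scaling}. Each of the remaining $O(M)$ covariances is $O(M^{-2})$ by \eqref{L2}. Thus $\limsup_\epsilon\mathrm{Var}(R^{i,j,\epsilon}_M)\lesssim1/M$, which gives \eqref{remainder}.
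\end{proof}

\subsection{Proof of Theorems \ref{thmB} and \ref{thmC}}\label{sec:proofB}

By Lemma \ref{mean}, Assumption \ref{ass} holds. Approximate each $G_k$ in $L^{p_k}(\mu)$ by polynomials $P_k$ of rank at least $m_k$, and let $\X^P$ be the limit given by Lemma \ref{second}.

We can realise $X^W$ as $(A+A^\top)^{1/2}W$, where $W$ is a fixed standard Wiener process independent of $\hat W$, and $A$ is restricted to its first $n$ rows and columns. Then $(X_t,\XX_{0,t}+tA)$ is continuous in $A$ and the $c_k$, and these depend continuously on the $G_k$. Hence $\X^P\to\X$ in finite dimensional distributions as $P\to G$. Together with \eqref{approx} and Lemma \ref{second}, this shows that $\X^\epsilon\to\X$ in finite dimensional distributions.

By Corollary \ref{tight}, $(\X^\epsilon)$ is tight in $\FC^{r,\gamma_*}$. Laws on this space are determined by their finite dimensional distributions, so both theorems follow. \qed

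\subsection{Failure of the conditional integrability of fOU}\label{sec:fail}

The open problem in \cite{GL20} is phrased in terms of the bound behind the martingale approximation used there. That bound requires the finiteness of
\begin{equation}\label{cond}
\int_0^\infty\!\!\int_0^\infty\big(\E\,\bar y_s\bar y_t\big)^m\,ds\,dt,\qquad\bar y_t=\E\big(y_t\,|\,B^H_u,\ u\le0\big).
\end{equation}
Although the limit theorems extend to the missing ranks, this bound does not.

Indeed, let $H>\frac12$. The Mandelbrot-Van Ness representation gives $y_t=\int_{-\infty}^tg(t-u)\,dW_u$, where $W$ generates the same filtration as $B^H$ and $g(t)=c\int_0^te^{-(t-u)}u^{H-3/2}du$. This kernel is positive, and $g(t)\gtrsim t^{H-3/2}$ for $t\ge1$. For $R\ge1$ and $s,t\in[R,2R]$ we get
\[
\E\,\bar y_s\bar y_t=\int_0^\infty g(s+u)g(t+u)\,du\gtrsim R^{2H-2}.
\]
The square $[R,2R]^2$ thus contributes at least a constant times $R^{2H^*(m)}$. Summing over dyadic $R$ shows that \eqref{cond} is infinite whenever $H^*(m)\ge0$.

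\section{Multi-scale homogenisation theorem}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of part 1]
We may assume $\eta<1$. Fix $r\in(2,2+\eta)$, and let $\Phi$ be the solution map of Theorem \ref{lyons}. Then $x^\epsilon=\Phi(\X^\epsilon)$. By Lemma \ref{continuity}, $\Phi$ is continuous from $\FC^{r,\gamma_*}$ to $\CC^{\gamma_*}$. Theorem \ref{thmB} and the continuous mapping theorem give $x^\epsilon\to\Phi(\X)$ weakly in $\CC^{\gamma_*}$. By the solution of \eqref{limit-eq} we mean $\Phi(\X)$, as in \cite{GL20}. We verify in \S\ref{sec:explain} that it satisfies this equation in the classical sense.
\end{proof}

\begin{proof}[Proof of part 2]
We drop the index $1$. The function $F(z)=(1+z^2)^{-1}e^{z^2/(2p)}$ belongs to $L^p(\mu)$. Hence
\[
G=F-\sum_{q\le m}\pi_qF+H_m
\]
is smooth, lies in $L^p(\mu)$ and has rank $m$. Fix $\delta\in(0,1)$. Since $G-F$ is a polynomial, $G(z)\ge e^{(1-\delta)z^2/(2p)}$ for large $z$.

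Put $\ell=T/\epsilon$, and choose $L\ge1$ with $\rho\le\delta$ on $[L,\infty)$. Let $j$ run over $0,\dots,\lfloor\ell/L\rfloor-1$. By Slepian's lemma, $\max_jy_{jL}$ stochastically dominates $\sqrt\delta\,\zeta+\sqrt{1-\delta}\,\max_j\zeta_j$, where $\zeta$ and the $\zeta_j$ are independent standard Gaussians. Since $\sqrt{1-\delta}>1-\delta$, with probability tending to one we have
\[
\max_jy_{jL}\ge(1-\delta)\sqrt{2\ln\ell}+1 .
\]
The $\frac H2$-H\"older seminorm of $y$ on $[0,1]$ has moments of all orders. By stationarity and a union bound, with probability tending to one, $y$ oscillates by at most $1$ on each of the intervals $[jL,jL+\ell^{-\delta}]$.

On both events there is a subinterval of $[0,\ell]$ of length $\ell^{-\delta}$ on which $G(y)\ge\ell^{(1-\delta)^3/p}$. The corresponding interval of slow time has length at most $\epsilon$. As $x^\epsilon=x_0+X^\epsilon$ and $\epsilon\alpha(\epsilon)=\epsilon^{\beta+o(1)}$, we obtain
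\[
|x^\epsilon|_\gamma\ge\epsilon^{-\gamma}\,\epsilon\alpha(\epsilon)\,\ell^{\frac{(1-\delta)^3}p-\delta}=\epsilon^{\beta-\gamma-\frac{(1-\delta)^3}p+\delta+o(1)}.
\]
If $\gamma>\beta-\frac1p$, the exponent is negative for small $\delta$.
\end{proof}

\subsection{General Gaussian noise and non-product fields}

Proposition \ref{uniform} is uniform in the functions $G_k$, so infinite sums can be treated as well.

\begin{corollary}\label{nonproduct}
Let $y$ and $m$ be as in Theorem \ref{thmC}. Let $f(x,z)=\sum_{k\ge1}f_k(x)G_k(z)$, where each $G_k$ has rank at least $m$ and $\sum_k\|f_k\|_{\CC_b^3}\|G_k\|_2<\infty$. Then the solutions of
\[
\dot x^\epsilon_t=\epsilon^{-1/2}f(x^\epsilon_t,y_{t/\epsilon}),\qquad x^\epsilon_0=x_0,
\]
converge weakly in $\CC^0$ to the diffusion with generator $\mathcal L=\sum_{i,j}A^{i,j}(f_i\cdot\nabla)(f_j\cdot\nabla)$, where $A$ is defined as in Theorem \ref{thmC}.
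\end{corollary}

\begin{proof}
Normalise $\|f_k\|_{\CC^3_b}=1$ and fix $r\in(2,3)$. Proposition \ref{uniform}, applied to pairs of normalised functions, gives
\[
\E\|X^{i,\epsilon}\|_{r\var}\lesssim\|G_i\|_2,\qquad\E\|\XX^{i,j,\epsilon}\|_{\frac r2\var}\lesssim\|G_i\|_2\|G_j\|_2,
\]
uniformly in $i$, $j$ and $\epsilon$. Thus $\X^\epsilon$ is a rough path over $\ell^1(\N)$, with second level in the projective tensor square $\ell^1(\N^2)$, and it is bounded in probability. Its truncation to $N$ coordinates converges to it in probability as $N\to\infty$, uniformly in $\epsilon$. By the last statement of Theorem \ref{lyons}, the same holds for the solutions.

For fixed $N$, Theorem \ref{thmC}, Theorem \ref{lyons} and \eqref{ito} show that the truncated solutions converge to the diffusion whose generator is the sum over $i,j\le N$. Since $|A^{i,j}|\lesssim\|G_i\|_2\|G_j\|_2$, its coefficients converge uniformly to those of $\mathcal L$. The coefficients of $\mathcal L$ are in $\CC_b^2$, so its martingale problem is well posed. The truncated diffusions therefore converge to its solution \cite[Theorems 5.2.3, 6.3.4 and 11.1.4]{SV79}. We conclude by \cite[Theorem 3.2]{Bil99}.
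\end{proof}

\section{Appendix}

\subsection{Some rough path theory}\label{sec:rough}

For a two-parameter function $R$ and a set of times $I$, let $\|R\|_{r\var,I}=\sup(\sum_l|R_{t_l,t_{l+1}}|^r)^{1/r}$, the supremum being over finite increasing sequences in $I$. We omit $I$ when $I=[0,T]$. Let $r>2$ and $\gamma\in[0,1)$. For a pair $\Y=(Y_{s,t},\YY_{s,t})$ put
\[
\|\Y\|_{r,I}=\|Y\|_{r\var,I}+\|\YY\|_{\frac r2\var,I}^{1/2},\qquad
\tn{\Y}_{r,\gamma}=\sup_{0\le s<t\le T}\frac{\|\Y\|_{r,[s,t]}}{(t-s)^\gamma}.
\]
Then $\tn{\Y-\Y'}_{r,\gamma}$ is a metric, the difference being taken at each level. We let $\FC^{r,\gamma}$ be the closure in this metric of the canonical lifts of smooth paths started at $0$.

The canonical lift is continuous from $W^{1,p}([0,T])$ to $\FC^{r,\gamma}$ if $1<p<\infty$ and $\gamma\le1-\frac1p$, since the length of $Y$ on $[s,t]$ is at most $(t-s)^{1-1/p}\|\dot Y\|_{L^p}$. It follows that the complete space $\FC^{r,\gamma}$ is separable. Taking $p=p_*$ shows that $\X^\epsilon$ is a random element of $\FC^{r,\gamma_*}$.

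Elements of $\FC^{r,\gamma}$ satisfy Chen's relation
\[
\YY_{s,t}=\YY_{s,u}+\YY_{u,t}+Y_{s,u}\otimes Y_{u,t},\qquad s\le u\le t .
\]
The continuous maps $\Y\mapsto(Y_t,\YY_{0,t})$, for rational $t$, therefore separate points and generate the Borel $\sigma$-field.

Given a pair satisfying Chen's relation, put $\Lambda_{s,t}=\YY_{s,t}-\frac12Y_{s,t}\otimes Y_{s,t}$ and
\begin{equation}\label{dist}
\mathsf d(s,t)=\mathsf d(t,s)=\max\big(|Y_{s,t}|,\,|\Lambda_{s,t}|^{1/2}\big),\qquad s\le t .
\end{equation}
This is a pseudometric. Indeed,
\[
\Lambda_{s,t}-\Lambda_{s,u}-\Lambda_{u,t}=\tfrac12\big(Y_{s,u}\otimes Y_{u,t}-Y_{u,t}\otimes Y_{s,u}\big),
\]
and the right hand side is bounded by the product of any two of $|Y_{s,u}|$, $|Y_{u,t}|$ and $|Y_{s,t}|$. The $r$-variation of $\mathsf d$ on $I$ is comparable to $\|\Y\|_{r,I}$.

We use Lyons' continuity theorem in the following form; see \cite[Theorems 10.14 and 10.26, Corollary 10.15]{FV10}. The last statement is \cite[Theorem 8.5]{FH14} after a change of time.

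\begin{theorem}\label{lyons}
Let $2<r<2+\eta<3$ and $f_k\in\CC_b^{2+\eta}$. The map sending the lift of an absolutely continuous path $Y$ to the solution of $dx=\sum_kf_k(x)\,dY^k$ started at $x_0$ extends to a continuous map $\Phi:\FC^{r,0}\to\CC^0$. If $x=\Phi(\Y)$ and $\|\Y\|_{r,[s,t]}\le1$, then $|x_{s,t}|\lesssim\|\Y\|_{r,[s,t]}$ and
\begin{equation}\label{euler}
\Big|x_{s,t}-\sum_kf_k(x_s)Y^k_{s,t}-\sum_{i,j}(f_i\cdot\nabla)f_j(x_s)\,\YY^{i,j}_{s,t}\Big|\lesssim\|\Y\|_{r,[s,t]}^{2+\eta}.
\end{equation}
For $\CC_b^3$ coefficients the solution map is uniformly continuous on bounded sets, also for drivers in a Banach space with the projective tensor norm.
\end{theorem}

\begin{lemma}\label{continuity}
For every $\gamma\in[0,1)$, the map $\Phi$ is continuous from $\FC^{r,\gamma}$ to $\CC^\gamma$.
\end{lemma}

\begin{proof}
The quantity $\sup_{t-s\le\delta}\|\Y\|_{r,[s,t]}/(t-s)^\gamma$ tends to zero with $\delta$ for smooth paths. It therefore does so for every $\Y\in\FC^{r,\gamma}$, uniformly along convergent sequences. By Theorem \ref{lyons}, along such a sequence the H\"older quotients of the solutions are uniformly small on intervals of length at most $\delta$. On longer intervals, the H\"older quotient of a difference is at most $2\delta^{-\gamma}$ times its uniform norm, which tends to zero.
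\end{proof}

\subsubsection{Variation bounds and tightness of rough paths}

The usual dyadic bound on the $r$-variation involves the first level at every scale, and so loses a logarithm on a single large jump. The next lemma avoids this loss.

\begin{lemma}\label{dyadic}
Let $\Y=(Y,\YY)$ satisfy Chen's relation on $I=\{0,\dots,2^M\}$, and let $r\ge2$. With a constant independent of $M$,
\[
\|\Y\|_{r,I}\lesssim|Y_{0,2^M}|+\sum_{l=0}^M\Big(\sum_{J\in\CD_l([0,2^M])}|\YY_J|^{r/2}\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $I_l$ be the set of endpoints of the intervals in $\CD_l=\CD_l([0,2^M])$, and let $V_l$ be the $r$-variation of $\mathsf d$ on $I_l$. Each $u\in I_{l+1}\setminus I_l$ is the midpoint of some $[s,t]\in\CD_l$. Send $u$ to whichever of $s$ and $t$ is closer for $\mathsf d$, and fix the points of $I_l$. This map $I_{l+1}\to I_l$ is non-decreasing, and it moves $u$ by $e_u=\mathsf d(s,u)\wedge\mathsf d(u,t)$. The triangle and Minkowski inequalities give
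\[
V_{l+1}\le V_l+2\Big(\sum_{u\in I_{l+1}\setminus I_l}e_u^r\Big)^{1/r}.
\]
By Chen's relation,
\[
\big(|Y_{s,u}|\wedge|Y_{u,t}|\big)^2\le|Y_{s,u}\otimes Y_{u,t}|\le|\YY_{s,t}|+|\YY_{s,u}|+|\YY_{u,t}|.
\]
Since $\mathsf d^2\le|Y|^2+|\YY|$, we get $e_u^2\le2(|\YY_{s,t}|+|\YY_{s,u}|+|\YY_{u,t}|)$. Sum over $l$, starting from $V_0\le|Y_{0,2^M}|+|\YY_{0,2^M}|^{1/2}$.
\end{proof}

\begin{lemma}\label{compact}
If $2<r'<r$ and $0\le\gamma<\gamma'<1$, every subset of $\FC^{r,\gamma}$ which is bounded for $\tn{\cdot}_{r',\gamma'}$ is relatively compact.
\end{lemma}

\begin{proof}
By Chen's relation and the Arzel\`a-Ascoli theorem, any sequence in the set has a subsequence converging uniformly at both levels. Let $\mathbf R$ be the difference of two of its terms. On intervals of length at most $\delta$, we have $\|\mathbf R\|_{r,[s,t]}/(t-s)^\gamma\lesssim\delta^{\gamma'-\gamma}$. On longer intervals this quotient is at most $\delta^{-\gamma}\|\mathbf R\|_{r,[0,T]}$. The latter tends to zero along the subsequence, by the inequality $\|R\|_{r\var}\le\|R\|_{r'\var}^{r'/r}\|R\|_\infty^{1-r'/r}$ and its analogue at the second level. So the subsequence is Cauchy.
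\end{proof}

\subsubsection{The effective dynamics as a classical equation}\label{sec:explain}

Let $x=\Phi(\X)$, with $\X$ the limit in Theorem \ref{thmB} or Theorem \ref{thmC}. This process is adapted to the filtration generated by the past of $X^W$ and the whole path of $X^Z$. By independence, $X^W$ is a Wiener process in this filtration.

Sum \eqref{euler} over a partition of $[0,t]$, and let the mesh tend to zero. The errors vanish because $2+\eta>r$. The terms containing $\XX^{i,j}$ with $i\vee j>n$ vanish, since $|\XX^{i,j}_{u,w}|$ is bounded by a power of $w-u$ greater than one. For $i,j\le n$, the terms containing the It\^o integrals $\XX^{i,j}_{u,w}$ are martingale differences of variance $O((w-u)^2)$, so their sum vanishes in $L^2$. What remains is
\begin{equation}\label{ito}
x_t=x_0+\sum_{k=1}^N\int_0^tf_k(x_s)\,dX^k_s+\sum_{i,j\le n}A^{i,j}\int_0^t(f_i\cdot\nabla)f_j(x_s)\,ds,
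\end{equation}
with It\^o integrals for $k\le n$ and Young integrals for $k>n$. For the fOU, $A$ is symmetric and $\langle X^i,X^j\rangle_t=2tA^{i,j}$. The last sum is then the Stratonovich correction, and \eqref{ito} is \eqref{limit-eq}.

\bigskip

\noindent{\bf Open Problem.} Theorem \ref{thmA} is sharp on the scale of Lebesgue spaces, but it does not characterise the individual functions for which homogenisation holds. In continuous time, integration along $y$ smooths local singularities of $G$, so some functions outside $L^2(\mu)$ should be admissible in the diffusive regime. Which ones?

\end{document}
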